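# A completeness theorem for temporal type theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schultz and Spivak proved that the ten axioms of temporal type theory are sound in their topos $\mathcal B$ of behavior types. We add one axiom schema, also sound in $\mathcal B$, and prove completeness for the whole higher-order language relative to classical higher-order arithmetic. No finite set of sound axioms can replace the schema, even if all arithmetical truths are granted. We also settle Schultz and Spivak's question on antiderivatives. The statement that every variable real has an antiderivative is independent of their ten axioms, and it is provable with the new schema.

## 1. Introduction

### Previous results

Temporal type theory (TTT) is intuitionistic higher-order logic with a type $\mathsf{Time}$ and ten axioms [SS, Ch. 5]. Its intended model is the topos $\mathcal B$ of translation-invariant sheaves on the interval domain $\mathbb{IR}$. The main theorem of [SS], proved in §6.5 there, is that the axioms are sound in $\mathcal B$.

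The authors prove no converse, and remark that "there is little hope that a finite set of axioms would be complete for $\mathcal B$" (§5.1.2). They define derivatives internally and leave open whether one can show that variable reals have antiderivatives (§7.3). Later work [SSV, FSS] applies and explains the theory. To our knowledge, soundness is still the best result relating the axioms to $\mathcal B$, and the antiderivative question is still open.

There are related results for other theories. The elimination theorems for choice sequences [KT], and their connection with sheaf forcing [Fo, HM], are the model for our Section 4. Blechschmidt's Nullstellensatz [Bl] derives internal properties of generic models from a general principle, in infinitary logic. Sterling and Ye [SY] prove a related definability principle for coherent theories. These results do not determine what follows from the axioms of [SS].

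### New results

Let $\mathrm{TTT}^+$ be TTT with the following schema, for constant types $C$ and predicates $P_0,P_1:C\to\mathsf{Prop}$:

$$\big(\forall c.\ P_0c\vee P_1c\big)\ \Rightarrow\ \exists s:C\to 2.\ \forall c.\ P_{s(c)}c. \tag{A11}$$

Choice principles of this kind are familiar for sheaves over posets; see [BS].

Let $\mathrm Z_\omega$ be classical higher-order arithmetic, with full comprehension and without choice. We call its sentences *classical*. They can be read as sentences about the constant types of TTT (Section 2). Let TA be the set of true classical sentences.

**Theorem 1 (soundness and completeness).** There is a computable translation $\varphi\mapsto\varphi^*$ from sentences of TTT to classical sentences such that, for every set $T$ of classical sentences, the following are equivalent:

- (a) $\mathrm{TTT}^++T\vdash\varphi$.
- (b) $\mathrm Z_\omega+T\vdash\varphi^*$.
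- (c) $\varphi$ holds in $\mathrm{Sh}_{\mathcal S}(\mathbb{IR})$ for every Boolean topos $\mathcal S$ with a natural numbers object that satisfies $T$.

Moreover,
$$\mathcal B\models\varphi\iff \varphi^*\text{ is true}\iff \mathrm{TTT}^++\mathrm{TA}\vdash\varphi .$$

**Theorem 2 (no finite extension suffices).** For every sentence $\varphi$ true in $\mathcal B$, there is a locally connected localic topos that satisfies $\mathrm{TTT}+\mathrm{TA}+\varphi$ but fails to satisfy some instance of A11.

**Theorem 3 (antiderivatives).** $\mathrm{TTT}^+$ proves
$$\forall y:\mathbb R_\pi.\ \exists x:\mathbb R_\pi.\ \dot x=y .$$
This sentence is independent of $\mathrm{TTT}+\mathrm{TA}$. That theory does not even prove the local version $\forall y.\ \pi\,\exists x.\ \dot x=y$.

The appeal to arithmetic in Theorem 1 cannot be avoided (Corollary 11). Theorems 2 and 3 rest on an extension of the soundness theorem to a new family of toposes (Theorem 10). In these models a time window sees only the generic bits located in it. An antiderivative would have to remember bits that its window can no longer see.

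## 2. The theory

The underlying logic is that of elementary toposes with a natural numbers object: intuitionistic higher-order logic with extensionality and unique choice [LS]. The book presents its logic informally, and we count unique choice, which holds in every topos, as part of it. Our metatheory is ZFC.

We recall the definitions of [SS]. A *pair of cuts* $x$ consists of a rounded lower set and a rounded upper set of rationals, written $q<x$ and $x<q$.

- $\mathbb R^\infty$ is the type of disjoint, located pairs. Its subtype $\mathbb R$ consists of those whose cuts are inhabited.
- $\mathsf{Time}$ is a primitive subtype of the pairs with inhabited cuts.
- The *constant types* are generated from $1,\mathbb N,\mathbb Z,\mathbb Q,\mathbb R^\infty$ by finite sums, finite products, function types and decidable subtypes. Parameters are allowed.

For $t:\mathsf{Time}$ put
$$U_{d,u}:=(d<t)\vee(t<u),\qquad @_{d,u}P:=(P\Rightarrow U_{d,u})\Rightarrow U_{d,u}.$$
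Write $@_r=@_{r,r}$ and $\pi P:=\forall t.\ @_0P$. Informally, $U_{d,u}$ says that the current time window does not contain $[d,u]$.

The axioms are the universal closures of the following. Here $C$ is a constant type, and numerical variables are rational unless stated otherwise. "Dually" refers to reversing the order.

- **A1.** The cuts of every element of $\mathbb R^\infty$ are decidable.
- **A2.** $(\forall c:C.\ P\vee Qc)\Rightarrow P\vee\forall c.\,Qc$.
- **A3.** (a) $\mathsf{Time}$ is inhabited. (b) $\neg(q<t)\Leftrightarrow t<q$, and dually. (c, d) For decidable $P$, $(\forall q.\ Pq\vee t<q)\Rightarrow\exists q.\ Pq\wedge t<q$, and dually.
- **A4.** $\mathsf{Time}$ is an $\mathbb R$-torsor under addition of cuts.
- **A5.** $(t<q\Rightarrow P\vee Q)\Rightarrow(t<q\Rightarrow P)\vee(t<q\Rightarrow Q)$, and dually.
- **A6.** For inhabited $C$, $u:\mathbb R^\infty$ and $u'<u$: $(t<u\Rightarrow\exists c.\,Pc)\Rightarrow\exists c.\,(t<u'\Rightarrow Pc)$, and dually.
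- **A7.** For $d\le u$: $(P\wedge Q\Rightarrow U_{d,u})\Rightarrow(P\Rightarrow U_{d,u})\vee(Q\Rightarrow U_{d,u})$.
- **A8.** $(\forall d<u.\ @_{d,u}P)\Rightarrow P$.
- **A9.** For real $d\le u$: $@_{d,u}P\Rightarrow U_{d,u}\vee\exists d'<d.\ \exists u'>u.\ (d'<t<u'\Rightarrow P)$.
- **A10.** If $((q_1<t\vee t<q_2)\Rightarrow P)\Rightarrow P$ for all $t$ and all $q_1<q_2$, then $\pi P\Rightarrow P$.

The *classical types* are $\mathbb N$ and, recursively, $C_1\times\dots\times C_k\to2$ for $k\geq 0$. They are constant types. *Classical formulas* are built from arithmetic equations and atoms $a(b_1,\dots,b_k)=1$, using connectives and quantifiers over classical types. Rationals and pairs of rationals are coded in $\mathbb N$. The theory $\mathrm Z_\omega$ has classical logic, the Peano axioms, extensionality and full comprehension.

**Lemma 4.** For constant $C$ and decidable $P$, TTT proves $(\exists c.\,Pc)\vee\forall c.\,\neg Pc$. Hence TTT proves that every classical formula is decidable, and it proves every theorem of $\mathrm Z_\omega$.

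*Proof.* As in [SS, §5.1], apply A2 to $\forall c.\ (\exists c'.\,Pc')\vee\neg Pc$. Decidability of classical formulas follows by induction. Comprehension then follows from unique choice. ∎

## 3. Every predicate is an open condition on time

In this section and the next we reason inside $\mathrm{TTT}^+$, without using A10. Fix $t:\mathsf{Time}$.

Let $J$ be the constant type of rational open intervals $I=(d,u)$ with $d<u$. Write $t\in I$ for $d<t<u$, and $U_I$ for $U_{d,u}$. Write $K\Subset I$ if the closure of $K$ lies in $I$. The cut conditions and A3(b) give three facts.

- **(F1)** There is an $I$ with $t\in I$. If $t\in I$ and $t\in I'$, then $t\in K$ for some $K\Subset I\cap I'$.
- **(F2)** If $K\subseteq I$, then $t\in K\Rightarrow t\in I$ and $U_K\Rightarrow U_I$.
- **(F3)** If $t\in K$ and $I\not\subseteq K$, then $U_I$.

**Lemma 5.**

- (a) For all $P$ and $I$, we have $(t\in I\Rightarrow P)\vee(P\Rightarrow U_I)$.
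- (b) If $d<u$ and $\neg(d<t<u)$, then $t<d\vee u<t$.
- (c) If $I\Subset I'$ and $t\in I'\Rightarrow U_I$, then $U_I$.
- (d) For $S:J\to\mathsf{Prop}$, if $\forall I.\ S(I)\vee U_I$, then $\exists I.\ S(I)\wedge t\in I$.

Parts (b) and (c) are stated in [SS, §5.2]. The proof of (b) there uses a De Morgan step that we could not justify, so we prove both afresh.

*Proof.* (a) Apply A7 to $P$ and $Q:=(P\Rightarrow U_I)$. This gives $(P\Rightarrow U_I)\vee @_IP$. In the second case, A9 gives $U_I$ or $t\in I\Rightarrow P$. Either suffices.

(b) Put $V:=(t<d\vee u<t)$ and $G(q):=(t<u\Rightarrow t<q)$. By the hypothesis and A3(b), $G(q)$ holds for all $q\ge d$. We claim that
$$\forall q.\ G(q)\vee(G(q)\Rightarrow V).$$
For $q<d$, apply (a) to $G(q)$ and the interval $(q,u)$. There are two cases.

- Suppose $q<t<u\Rightarrow G(q)$. Then $\neg(q<t<u)$, so $G(q)$ holds by A3(b).
- Suppose $G(q)\Rightarrow q<t\vee t<u$, and assume $G(q)$. If $t<u$, then $t<d$. If $q<t$, then $\neg(t<u)$, so $u<t$. Thus $V$ holds.

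This proves the claim. By A11 there is $s:\mathbb Q\to2$ such that $s(q)=0$ implies $G(q)$, and $s(q)=1$ implies $G(q)\Rightarrow V$.

If $t<u$, then $\forall q.\ s(q)=1\vee t<q$. So A3(c, d) gives
$$t<u\Rightarrow\exists q.\ s(q)=1\wedge t<q .$$
Apply A6 with $u'=d$, and use $G(d)$. We obtain a single $q$ with
$$t<u\Rightarrow s(q)=1\wedge t<q .$$
In particular $G(q)$ holds. If $s(q)=1$, then $V$ follows. If $s(q)=0$, then $\neg(t<u)$, so $u<t$, and again $V$ follows.

(c) Let $I=(d,u)$ and $I'=(d',u')$. Two applications of A5 give
$$(t\in I'\Rightarrow d<t)\vee(t\in I'\Rightarrow t<u).$$
In the first case $\neg(d'<t<d)$. By (b), $t<d'$ or $d<t$, and each implies $U_I$. The second case is symmetric.

(d) Let $\chi$ be the conclusion. By A8 it suffices to fix $I=(d,u)$, assume $\chi\Rightarrow U_I$, and prove $U_I$.

Let $I\Subset I'$. If $S(I')$ holds, then $t\in I'\Rightarrow U_I$, so (c) gives $U_I$ and hence $U_{I'}$. By the hypothesis on $S$, therefore, $U_{I'}$ holds for every such $I'$. That is,
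$$\forall\varepsilon,\eta\in\mathbb Q_{>0}.\quad d-\varepsilon<t\ \vee\ t<u+\eta .$$
Two applications of A2 give $(\forall\varepsilon.\ d-\varepsilon<t)\vee(\forall\eta.\ t<u+\eta)$. In the first case, roundedness and disjointness give $\neg(t<d)$, so $d<t$. In the second case we similarly get $t<u$. ∎

For a predicate $S$ on $J$, write $t\in S$ for $\exists I.\ S(I)\wedge t\in I$.

**Lemma 6.**

- (a) For every constant type $C$ and every $P:C\to\mathsf{Prop}$, there is $a:J\times C\to2$ such that
$$\forall c.\quad Pc\Leftrightarrow\exists I.\ a(I,c)=1\wedge t\in I.$$
- (b) If $S$ is decidable and closed under subintervals, then $t\in S\Leftrightarrow\forall I.\ S(I)\vee U_I$.

*Proof.* (a) Apply A11 on $J\times C$ to Lemma 5(a). We get $a$ such that $a(I,c)=1$ implies $t\in I\Rightarrow Pc$, and $a(I,c)=0$ implies $Pc\Rightarrow U_I$. The implication from right to left is immediate. If $Pc$ holds, then $\forall I.\ a(I,c)=1\vee U_I$, and Lemma 5(d) applies.

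(b) Suppose $t\in K$ and $S(K)$. For any $I$, either $I\subseteq K$, so that $S(I)$ holds, or $U_I$ holds by (F3). The converse is Lemma 5(d). ∎

## 4. Elimination of behavior types

Sums, function types, subtypes and quotients can be expressed using products and power types, and compound terms can be eliminated by comprehension [LS, Part II]. So every sentence is provably and effectively equivalent to a *relational* one, in the following sense.

- The types are $\mathbb N$ and, recursively, $[\tau_1,\dots,\tau_k]:=(\tau_1\times\dots\times\tau_k\to\mathsf{Prop})$ for $k\ge0$.
- The atoms are arithmetic equations, $X(x_1,\dots,x_k)$, and $\mathsf{Time}(\delta,\upsilon)$, where $\delta,\upsilon:[\mathbb N]$ code a pair of cuts.

To each relational type $\tau$ we assign a classical type $\tau^\flat$ of *names*:
$$\mathbb N^\flat=\mathbb N,\qquad[\tau_1,\dots,\tau_k]^\flat=(J\times\tau_1^\flat\times\dots\times\tau_k^\flat\to2).$$
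Define $e=e_t:\tau^\flat\to\tau$ to be the identity on $\mathbb N$, and at higher types by
$$e(a)(\bar x)\ :\Leftrightarrow\ \exists I,\bar b.\ \ a(I,\bar b)=1\ \wedge\ t\in I\ \wedge\ \bigwedge_i x_i=e(b_i).$$

**Theorem 7 (elimination).** For each relational formula $\varphi(\bar x)$ one can compute a classical formula $I\Vdash\varphi(\bar a)$, with free variables among $I,\bar a$, such that the following are provable in $\mathrm{TTT}^+$ without A10.

- The set of $I$ with $I\Vdash\varphi(\bar a)$ is closed under subintervals.
- For every $t:\mathsf{Time}$, all the maps $e_t$ are surjective, and
$$\varphi(e_t\bar a)\ \Leftrightarrow\ \exists I.\ t\in I\wedge I\Vdash\varphi(\bar a).$$

*Proof.* **Step 1: surjectivity.** We use induction on types. Given $X:[\bar\tau]$, apply Lemma 6(a) to the predicate $\bar b\mapsto X(e\bar b)$ to obtain a name $a$. Then
$$e(a)(\bar x)\Leftrightarrow\exists\bar b.\ X(e\bar b)\wedge\bar x=e\bar b .$$
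By the induction hypothesis, the right side is equivalent to $X(\bar x)$. So $e(a)=X$.

**Step 2: reduction to classical quantifiers.** A *window formula* is one built from classical formulas and atoms $t\in K$, using connectives and quantifiers over classical types. We show that $\varphi(e\bar a)$ is equivalent to a window formula.

By Step 1, a quantifier over $\tau$ can be replaced by one over $\tau^\flat$. It remains to treat the atoms. We have
$$e(a)(e\bar b)\Leftrightarrow\exists K,\bar b'.\ a(K,\bar b')=1\wedge t\in K\wedge\bigwedge_i e(b_i)=e(b_i'),$$
$$e(a)=e(a')\Leftrightarrow\forall\bar b.\ \big(e(a)(e\bar b)\Leftrightarrow e(a')(e\bar b)\big).$$
The second equivalence uses Step 1 and extensionality. By simultaneous induction on types, both left sides are equivalent to window formulas.

By A4, the times are exactly the pairs of cuts $t+r$ with $r:\mathbb R$. By A1, the cuts of $r$ have characteristic functions. So $\mathsf{Time}(ea,ea')$ is equivalent to the existence of $\rho,\rho':\mathbb Q\to2$ that satisfy the Dedekind conditions and, for all $q$,
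$$e(a)(q)\Leftrightarrow\exists(d,u)\in J.\ \exists q'.\ \ t\in(d,u)\wedge\rho(q')=1\wedge q<d+q',$$
$$e(a')(q)\Leftrightarrow\exists(d,u)\in J.\ \exists q'.\ \ t\in(d,u)\wedge\rho'(q')=1\wedge u+q'<q.$$
This too is equivalent to a window formula.

**Step 3: forcing for window formulas.** Define classical formulas $I\Vdash\theta$ recursively.

| $\theta$ | $I\Vdash\theta$ |
|---|---|
| a classical formula $\sigma$ (including $\top,\bot$) | $\sigma$ |
| $t\in K$ | $I\subseteq K$ |
| $\theta_1\wedge\theta_2$ | $I\Vdash\theta_1$ and $I\Vdash\theta_2$ |
| $\theta_1\vee\theta_2$ | $I\Vdash\theta_1$ or $I\Vdash\theta_2$ |
| $\exists a.\,\theta_1$ | $\exists a.\ I\Vdash\theta_1$ |
| $\forall a.\,\theta_1$ | $\forall a.\ I\Vdash\theta_1$ |
| $\theta_1\Rightarrow\theta_2$ | for all $K\Subset K'\subseteq I$, if $K'\Vdash\theta_1$ then $K\Vdash\theta_2$ |

The set $\|\theta\|=\{I\mid I\Vdash\theta\}$ is decidable by Lemma 4, and is closed under subintervals by induction. We prove $\theta\Leftrightarrow t\in\|\theta\|$ by induction on $\theta$. The first five cases follow directly from (F1) and (F2).

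*Universal quantifier.* The implication from right to left is immediate. Conversely, assume $\forall a.\,\theta_1(a)$ and fix $I$. By Lemma 4, either $I\Vdash\forall a.\,\theta_1$, or $I\nVdash\theta_1(a)$ for some $a$. In the latter case, $t\in\|\theta_1(a)\|$ and Lemma 6(b) give $U_I$. Now apply Lemma 5(d).

*Implication.* Suppose that $t\in I$, that $I\Vdash\theta_1\Rightarrow\theta_2$, and that $\theta_1$ holds. By the induction hypothesis and (F1), there are $K\Subset K'\subseteq I$ with $t\in K$ and $K'\Vdash\theta_1$. Then $K\Vdash\theta_2$, so $\theta_2$ holds.

Conversely, assume $\theta_1\Rightarrow\theta_2$ and fix $I$. By Lemma 4, either $I\Vdash\theta_1\Rightarrow\theta_2$, or there are $K\Subset K'\subseteq I$ with $K'\Vdash\theta_1$ and $K\nVdash\theta_2$. In the latter case, $t\in K'$ implies $\theta_1$, hence $\theta_2$, and hence $U_K$ by Lemma 6(b). Lemma 5(c) gives $U_K$, so $U_I$ holds. Again apply Lemma 5(d).

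Finally, define $I\Vdash\varphi(\bar a)$ by applying this table to the window formula from Step 2. ∎

For a sentence $\varphi$, define
$$\varphi^*:=\forall I.\ I\Vdash\varphi .$$

## 5. A family of models

We now reason externally. An *interval* is a nonempty bounded open real interval, unless stated otherwise.

### The construction

Fix an infinite regular cardinal $\kappa$, a set $\Lambda$ of *bits*, and a *location* $Z_\lambda\subseteq\mathbb R$ for each bit. Assume:

$$\text{for every }\varepsilon>0,\text{ all but finitely many }Z_\lambda\text{ lie in }(-\varepsilon,\varepsilon).\tag{$*$}$$

Let $\Lambda(I)=\{\lambda\mid Z_\lambda\cap I\ne\emptyset\}$ be the set of bits visible in $I$.

We use the standard Cohen forcing. A *condition* is a partial function $p:\Lambda\rightharpoonup2$ whose domain has size less than $\kappa$. We identify $p$ with its cylinder in $2^\Lambda$. Give $2^\Lambda$ the topology generated by these cylinders, and let $\mathbb A$ be its complete Boolean algebra of regular open sets.

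The regular open sets that depend only on the coordinates in $\Lambda(I)$ form a complete subalgebra $\mathbb A_I$. Every element of $\mathbb A_I$ is a join of conditions with domain contained in $\Lambda(I)$. If $p\le b\in\mathbb A_I$, then $p|_{\Lambda(I)}\le b$.

Let $H$ be the pointwise ordered set of functions $P$ on intervals such that
$$P(I)\in\mathbb A_I\qquad\text{and}\qquad P(I)=\bigwedge_{K\Subset I}P(K).$$
Thus $K\subseteq I$ implies $P(I)\le P(K)$. We set $P(\emptyset)=1$.

**Lemma 8.** $H$ is a frame, and its operations are
$$\Big(\bigwedge_cP_c\Big)(I)=\bigwedge_cP_c(I),\qquad\Big(\bigvee_cP_c\Big)(I)=\bigwedge_{K\Subset I}\bigvee_cP_c(K),\tag{1}$$
$$(P\vee Q)(I)=P(I)\vee Q(I),\qquad(P\Rightarrow Q)(I)=\bigwedge_{K\subseteq I}\big(P(K)\to Q(K)\big).\tag{2}$$
For real $d\le u$, the *stalk* map
$$P\mapsto P[d,u]:=\bigvee_{K\supset[d,u]}P(K)$$
preserves finite meets and arbitrary joins.

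*Proof.* The formula for meets is clear. The proposed join belongs to $H$ because $\Subset$ interpolates. It is an upper bound of the $P_c$, and it lies below any upper bound $R$, since $R(I)=\bigwedge_{K\Subset I}R(K)$.

The intervals $K\Subset I$ are directed under inclusion. Hence
$$\bigwedge_{K\Subset I}(P(K)\vee Q(K))=\bigwedge_{K,K'\Subset I}(P(K)\vee Q(K'))=P(I)\vee Q(I).$$

The proposed implication belongs to $H$ because
$$\bigwedge_{K'\Subset K}(P(K')\to Q(K'))\le P(K)\to Q(K).$$
The Heyting adjunction is then immediate. So $H$ is a complete Heyting algebra.

Stalks preserve finite meets because the intervals containing $[d,u]$ are closed under intersection. They preserve joins by (1), since for every $I\supset[d,u]$ there is $K\Subset I$ with $K\supset[d,u]$. ∎

Write $P[s]$ for $P[s,s]$. For an open interval $O$, possibly empty or unbounded, define $\langle O\rangle\in H$ to be $1$ at $I\subseteq O$ and $0$ elsewhere. By (2),
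$$(\langle O\rangle\Rightarrow P)(I)=P(I\cap O).\tag{3}$$

Suppose that $p$ is a condition and that $\Lambda(K_0)\subseteq\operatorname{dom}p\subseteq\Lambda(I)$ for some interval $K_0\subseteq I$. Define the *basic open* $\langle I,p\rangle$ by
$$\langle I,p\rangle(K)=\begin{cases}p|_{\Lambda(K)}&K\subseteq I,\\0&\text{otherwise.}\end{cases}$$
It belongs to $H$ because $\Lambda(K)=\bigcup_{K'\Subset K}\Lambda(K')$. Moreover, $\langle I,p\rangle\le P$ if and only if $p\le P(I)$. By $(*)$, every $I$ contains an interval $K_0$ with $\Lambda(K_0)$ finite. Hence every element of $H$ is a join of basic opens.

Let $\mathcal E=\mathrm{Sh}(H)$, and let $\Delta$ be its constant sheaf functor.

**Lemma 9.** Basic opens are connected, and in $\mathcal E$ we have $\mathbb R^\infty=\Delta[-\infty,\infty]$. Over a basic open on which its parameters are given, each constant type is a constant sheaf. The underlying set has size at most $\beth_n$, for some $n<\omega$ depending only on the type expression. Classical formulas have their standard truth values in $\mathcal E$.

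*Proof.* Let $(\delta_q,\upsilon_q)_{q\in\mathbb Q}$ be a section of $\mathbb R^\infty$ over $W=\langle I,p\rangle$, with $\delta_q,\upsilon_q\le W$. Take $K_0$ as above. Then $W(K_0)$ is an atom of $\mathbb A_{K_0}$. By disjointness, for each $q$ one of $\delta_q(K_0),\upsilon_q(K_0)$ is $0$. So one of $\delta_q(I),\upsilon_q(I)$ is $0$.

For $q<q'<q''$, locatedness and (2) give
$$\delta_q(I)\vee\upsilon_{q'}(I)=p=\delta_{q'}(I)\vee\upsilon_{q''}(I).$$
Therefore $\delta_q=W$ or $\upsilon_{q''}=W$. Let $r=\sup\{q\mid\delta_q=W\}\in[-\infty,\infty]$. Then $\delta_q=W$ for $q<r$, and $\upsilon_q=W$ for $q>r$. By disjointness and roundedness, the section is the constant $r$.

This identifies $\mathbb R^\infty$. It also shows that $W$ is connected, since a nontrivial decomposition would give a nonconstant $\{0,1\}$-valued real.

So $\mathcal E$ is locally connected, and $\Delta$ preserves exponentials as well as finite sums, finite products and $\mathbb N,\mathbb Z,\mathbb Q$. Over a connected open, a complemented subobject of a constant sheaf is constant. The claims on constant types follow by induction. Finally, quantifiers over $\Delta C$ are meets and joins indexed by $C$, which gives the claim on classical formulas. ∎

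Let $t_0$ be the pair of cuts for which $q<t_0$ has value $\langle(q,\infty)\rangle$ and $t_0<q$ has value $\langle(-\infty,q)\rangle$. By (1), these cuts are rounded and inhabited, and the same formulas hold for extended real $q$. Interpret $\mathsf{Time}$ as the image of $r\mapsto t_0+r$ on $\mathbb R=\Delta\mathbb R$.

For the time $t_0$ and real $d\le u$, the value $U_{d,u}(I)$ is $0$ if $[d,u]\subset I$, and is $1$ otherwise. So (2) gives
$$(P\Rightarrow U_{d,u})(I)=\neg P[d,u],\qquad(@_{d,u}P)(I)=P[d,u]\qquad\text{if }[d,u]\subset I.\tag{4}$$
Both left sides equal $1$ if $[d,u]\not\subset I$. Consequently,
$$(\pi P)(I)=\bigwedge_{s\in I}P[s],\qquad(\pi P)[s]=P[s].\tag{5}$$

**Theorem 10.** For all data satisfying $(*)$, the topos $\mathcal E$ satisfies $\mathrm{TTT}+\mathrm{TA}$. It satisfies A11 for all constant sheaves $\Delta C$ with $|C|<\kappa$.

*Proof.* Lemma 9 gives TA and A1. It also reduces the other axioms to inequalities in $H$. Indeed, over a basic open $W$, a predicate on a constant type is a set-indexed family in $H$, and restriction to $W$ preserves meets, joins and implication.

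A3(a) and A4 hold by construction, because distinct translates of $t_0$ have different cuts on every interval. For A3(b–d) and A5–A9 it suffices to treat $t=t_0$, provided rational endpoints are allowed to range over any translate of $\mathbb Q$. We evaluate at $I=(a,b)$.

**A2.** Meets and binary joins are pointwise, and A2 holds in every complete Boolean algebra.

**A3(b).** By (2), $\neg\langle(q,\infty)\rangle=\langle(-\infty,q)\rangle$, and dually.

**A3(c, d).** A decidable predicate is locally an ordinary subset $D$ of the endpoints. The hypothesis has nonzero value at $I$ only if $D$ contains all endpoints $q<b$. In that case, every $K\Subset I$ lies in $(-\infty,q)$ for some $q\in D$. By (1), the conclusion has value $1$. The dual is the same.

**A5.** This is immediate from (2) and (3).

**A6.** Put $O=(-\infty,u)$ and $O'=(-\infty,u')$. If $K\Subset I$, then $K\cap O'$ is empty or $K\cap O'\Subset I\cap O$. Since $C\neq\emptyset$, formula (1) gives
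$$\Big(\bigvee_cP_c\Big)(I\cap O)\le\bigwedge_{K\Subset I}\bigvee_cP_c(K\cap O').$$
By (1) and (3), this is the required inequality. The dual is the same.

**A7.** Use (4), preservation of finite meets by stalks, and De Morgan's law in $\mathbb A$.

**A8.** Given $K\Subset I$, choose endpoints with $K\subset[d,u]\subset I$. The hypothesis has value at most $P[d,u]\le P(K)$. Take the meet over $K$.

**A9.** We may assume $[d,u]\subset I$. Then $(@_{d,u}P)(I)$ is the join of the $P(O)$, where $O=(d',u')\supset[d,u]$ has allowed endpoints. For each such $O$, we have $P(O)\le P(I\cap O)=(\langle O\rangle\Rightarrow P)(I)$.

**A10.** Let $h\in H$ be the value of the hypothesis. If $K_1,K_2\subseteq I$ overlap, then
$$h(I)\wedge P(K_1)\wedge P(K_2)\le P(K_1\cup K_2).\tag{6}$$
This is trivial if one interval contains the other. Otherwise, apply the hypothesis at $K_1\cup K_2$, with $t=t_0$ and rationals $q_1<q_2$ in $K_1\cap K_2$, and use (3).

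Fix $K\Subset I$ and $0\ne w\le h(I)\wedge(\pi P)(I)$. It suffices to shrink $w$ to a nonzero element below $P(K)$.

If $0\in\overline K$, then $w\le P[0]$ by (5). Shrink $w$ so that $w\le P(L_0)$ for an interval with $0\in L_0\subseteq I$. If $0\notin\overline K$, put $L_0=\emptyset$.

The compact set $\overline K\setminus L_0$ lies in $V=\{s\mid |s|>\varepsilon\}$ for some $\varepsilon>0$. By $(*)$, only finitely many locations meet $V$. Shrink $w$ so that it fixes the values of the corresponding bits. Then for every interval $L\subseteq V$, either $w\le P(L)$ or $w\wedge P(L)=0$.

For $s\in\overline K\setminus L_0$ we have
$$w\le P[s]=\bigvee_{s\in L\subseteq I\cap V}P(L).$$
So the intervals $L\subseteq I$ with $w\le P(L)$ cover $\overline K$. Take a finite subcover whose members meet $\overline K$, and order it so that each member overlaps the union of the preceding ones. Repeated use of (6) gives $w\le P(K)$.

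**A11.** If $|C|<\kappa$, then $\mathbb A$ satisfies
$$\bigwedge_{c\in C}(b_{0,c}\vee b_{1,c})=\bigvee_{s:C\to2}\ \bigwedge_{c\in C}b_{s(c),c}.\tag{7}$$
Indeed, start from a condition below the left side. Extend it successively, for each $c$, to lie below $b_{0,c}$ or $b_{1,c}$, and take unions at limit stages and at the end. By regularity of $\kappa$, the result is a condition. Now apply (7) with $b_{i,c}=(P_ic)(I)$, and use (1) and (2). ∎

### The case without bits

If $\Lambda=\emptyset$, then $\mathbb A=\{0,1\}$. The map $P\mapsto\{[d,u]\mid P[d,u]=1\}$ identifies $H$ with the frame of Scott-open subsets of $\mathbb{IR}$.

By [SS, §§3.4, 6.3], $\mathrm{Sh}(\mathbb{IR})\simeq\mathcal B/\mathsf{Time}$, with generic time $t_0$, and $\mathsf{Time}\to1$ is an epimorphism. Pullback to this slice is therefore logical and faithful. So $\mathcal B$ and $\mathrm{Sh}(\mathbb{IR})$ satisfy the same sentences.

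In this case (7) holds for every $C$ without choice: take $s(c)=1$ exactly when $b_{1,c}=1$. The remaining arguments use only excluded middle, higher-order comprehension, order completeness of $\mathbb R$, and the Heine–Borel theorem for closed intervals. None requires choice. They can therefore be carried out in any Boolean topos $\mathcal S$ with a natural numbers object.

Let $\mathrm{Sh}_{\mathcal S}(\mathbb{IR})$ be the topos of internal sheaves on the resulting frame. It satisfies $\mathrm{TTT}^+$, and classical formulas have in it the values they have in $\mathcal S$.

## 6. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** We have just proved (a)⇒(c).

For (b)⇒(a), Lemma 4 gives $\mathrm{TTT}^++T\vdash\varphi^*$. By A3(a) and (F1), there are a time $t$ and an interval $I$ with $t\in I$. Since $I\Vdash\varphi$, Theorem 7 gives $\varphi$.

For (c)⇒(b), we first show that
$$\mathrm{Sh}_{\mathcal S}(\mathbb{IR})\models\varphi\quad\text{implies}\quad\mathcal S\models\varphi^*.\tag{8}$$
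Argue in $\mathcal S$. By Theorem 7 with $t=t_0$, the value of $\varphi$ is
$$\bigvee\{\langle K\rangle\mid K\in J,\ K\Vdash\varphi\}.$$
Suppose this is $1$, and take its stalk at $\overline I$ for any $I\in J$. We obtain $K\supset\overline I$ with $K\Vdash\varphi$. Hence $I\Vdash\varphi$, which proves (8).

Now let $\mathcal S$ be the Boolean topos generated by $\mathrm Z_\omega+T$. A classical sentence holds in it exactly when it is provable in that theory [LS, Part II]. So (c) and (8) give (b).

For the last assertion, suppose $\mathcal B\models\varphi$. Then $\varphi^*$ is true, by (8) with $\mathcal S=\mathbf{Set}$. If $\varphi^*$ is true, then $\mathrm{TTT}^++\mathrm{TA}\vdash\varphi$, by (b)⇒(a). Finally, $\mathcal B$ satisfies $\mathrm{TTT}^++\mathrm{TA}$, which closes the cycle. ∎

**Corollary 11.**

- (a) $\mathrm{TTT}^+$ is conservative over $\mathrm Z_\omega$.
- (b) A10 follows from A1–A9 and A11.
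- (c) The theory of $\mathcal B$ is many-one equivalent to TA. In particular, it has no recursively enumerable axiomatization.

*Proof.* (a) A classical theorem of $\mathrm{TTT}^+$ holds in every $\mathrm{Sh}_{\mathcal S}(\mathbb{IR})$. It therefore holds in every $\mathcal S$, including the topos generated by $\mathrm Z_\omega$.

(b) Theorem 1 gives $\mathrm Z_\omega\vdash(\mathrm{A10})^*$, and the proof of (b)⇒(a) does not use A10.

(c) The reductions are $\varphi\mapsto\varphi^*$ and the inclusion of classical sentences. ∎

**Proof of Theorem 2.** By Theorem 1, $\varphi$ follows from $\mathrm{TTT}+\mathrm{TA}$ and finitely many instances of A11. Choose $n$ so that the bound $\beth_n$ of Lemma 9 applies to all their constant types, and put $\kappa=\beth_n^+$.

Let $\Lambda$ be the standard interpretation of a classical type, chosen so that $|\Lambda|\ge\kappa$. Put $Z_\lambda=\{0\}$ for all $\lambda$. Then $(*)$ holds. By Theorem 10, $\mathcal E$ satisfies $\mathrm{TTT}+\mathrm{TA}$ and the chosen instances of A11. Hence it satisfies $\varphi$.

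Define $P_{i,\lambda}\in H$ by
$$P_{i,\lambda}(I)=\begin{cases}\{\omega\in 2^\Lambda\mid\omega(\lambda)=i\}&0\in I,\\1&0\notin I.\end{cases}$$
Then $P_{0,\lambda}\vee P_{1,\lambda}=1$ for every $\lambda$. No condition fixes all the bits, so for every $s:\Lambda\to2$ the stalk of $\bigwedge_\lambda P_{s(\lambda),\lambda}$ at $0$ is $0$. Stalks preserve joins, so the conclusion of A11 has stalk $0$ at $0$, while its hypothesis has value $1$. Thus A11 fails for this classical type. ∎

## 7. Antiderivatives: proof of Theorem 3

The type $\mathbb R_\pi$ of *variable reals* consists of pairs of $\pi$-closed predicates on $\mathbb Q$ that satisfy the Dedekind axioms with $\pi$ applied to their conclusions [SS, §4.3].

By (5), $P\le\pi Q$ holds in $H$ exactly when $P[s]\le Q[s]$ for all $s$. Stalks preserve finite meets and joins. So a pair of $\pi$-closed families is a variable real exactly when its stalk at every real point is an $\mathbb A$-valued Dedekind cut. The same holds over $\langle I\rangle$, using the points of $I$.

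The derivative is defined in [SS, §7.3] by bounds on the difference quotients $(x^@(s)-x^@(r))/(s-r)$, where $x^@(r)$ is obtained by applying $@_r$ to the cuts of $x$. Unfolding the interval arithmetic, "$d$ is below the quotient" and "$u$ is above the quotient" become
$$L_d(r,s):=\exists\alpha,\beta:\mathbb Q.\ \ @_s(\alpha<x)\wedge @_r(x<\beta)\wedge d(s-r)<\alpha-\beta,$$
$$R_u(r,s):=\exists\alpha,\beta:\mathbb Q.\ \ @_r(\alpha<x)\wedge @_s(x<\beta)\wedge\beta-\alpha<u(s-r).$$
The cuts of the derivative, with $r,s$ ranging over $\mathbb R$, are
$$d<\dot x\Leftrightarrow\exists d'>d.\ \forall r<s.\ L_{d'}(r,s),\qquad\dot x<u\Leftrightarrow\exists u'<u.\ \forall r<s.\ R_{u'}(r,s).$$
By A4 they do not depend on the time used in $@$. We use $t_0$.

### Provability in $\mathrm{TTT}^+$

By Theorem 1, it suffices to verify the sentence in $\mathrm{Sh}(\mathbb{IR})$ by a classical argument without choice.

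Let $y$ be a section of $\mathbb R_\pi$ over $\langle I\rangle$. Its stalks define a function $f:I\to\mathbb R$. This function is continuous, because $\{s\mid P[s]=1\}$ is open for every $P\in H$. By $\pi$-closedness, $q<y$ has value $1$ at $K\subseteq I$ exactly when $q<f$ throughout $K$, and dually. Conversely, every continuous function on $I$ defines a section in this way.

Let $m$ be the midpoint of $I$, and let $x$ be the section defined by the Riemann integral $F(s)=\int_m^sf$. Fix $K\subseteq I$. By (4), $L_d(r,s)$ has value $1$ at $K$ if $r\notin K$ or $s\notin K$. If both points lie in $K$, it has value $1$ exactly when $d(s-r)<F(s)-F(r)$.

By (1), therefore, $d<\dot x$ holds at $K$ exactly when, for every $K'\Subset K$, some $d'>d$ lies below all difference quotients of $F$ on $K'$. By the fundamental theorem of calculus and compactness, this says that $d<f$ throughout $K$. The upper cuts are symmetric. Hence $\dot x=y$.

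In particular the sentence is true in $\mathcal B$, so $\mathrm{TTT}+\mathrm{TA}$ does not refute it.

### Unprovability in $\mathrm{TTT}+\mathrm{TA}$

Use Theorem 10 with
$$\kappa=\aleph_0,\qquad\Lambda=\mathbb N,\qquad Z_n=(4^{-n},\,2\cdot4^{-n}).$$
Let $g_n(s)=\operatorname{dist}(s,\mathbb R\setminus Z_n)$, a tent function of area $m_n=16^{-n}/4$. For $\omega\in2^{\mathbb N}$, put
$$f_\omega=\sum_n\omega(n)\,g_n .$$
Each $f_\omega$ is $1$-Lipschitz. The value $f_\omega(s)$ depends on at most one bit, and that bit is visible in every interval containing $s$.

Define $y$ by giving $q<y$ the value
$$[\![q<y]\!](I)=\bigwedge_{s\in I}\{\omega\mid q<f_\omega(s)\},$$
and dually for $y<q$. These values belong to $H$. For fixed $s$, $f_\omega(s)$ takes at most two values. Together with the Lipschitz bound, this gives
$$[\![q<y]\!][s]=\{\omega\mid q<f_\omega(s)\},$$
and dually. So the cuts are $\pi$-closed by (5), and $y$ is a global variable real.

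Suppose that $\pi\,\exists x.\ \dot x=y$ holds. By (5), the value of $\exists x.\ \dot x=y$ has stalk $1$ at $0$. Since stalks preserve joins, there is a basic open $W=\langle I,p\rangle$ with $0\in I$, and a section $x$ over $W$ with $\dot x=y$. Let $\delta_q,\upsilon_q\le W$ be the cuts of $x$.

Let $r<s$ with $[r,s]\subset I$. Over $W$, the proposition $d<y$ implies $L_d(r,s)$. Taking stalks at $[r,s]$ and using (4), we get
$$p\wedge[\![d<y]\!][r,s]\ \le\ \bigvee\{\delta_\alpha[s]\wedge\upsilon_\beta[r]\mid d(s-r)<\alpha-\beta\}.\tag{9}$$
There is a dual inequality for $R_u$. Also, since $\pi\bot=\bot$, disjointness of the cuts gives
$$\delta_\alpha[s]\wedge\upsilon_\beta[s]\ne0\ \Longrightarrow\ \alpha<\beta.\tag{10}$$

Choose $N\notin\operatorname{dom}p$ so large that $b:=3\cdot4^{-N}$ lies in $I$. Choose $a\in I$ with $a<0$. Let $p_i$ extend $p$ by setting bit $N$ to $i$, and put $g=\sum_{n>N}g_n$. Then:

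- For $\omega\in p_1$, we have $f_\omega\ge g_N$ everywhere.
- For $\omega\in p_0$, we have $f_\omega\le g$ on $(-\infty,4^{1-N})$.

Since $\int_a^bg=m_N/15<m_N=\int_a^bg_N$, there are a partition $a=s_0<\dots<s_k=b$ and rationals
$$d_i<\min_{[s_{i-1},s_i]}g_N,\qquad u_i>\max_{[s_{i-1},s_i]}g$$
such that, with $\ell_i=s_i-s_{i-1}$,
$$\sum_iu_i\ell_i<\sum_id_i\ell_i.\tag{11}$$

We have $p_1\le[\![d_i<y]\!][s_{i-1},s_i]$ for every $i$. Apply (9) successively for $i=1,\dots,k$. This gives rationals with $d_i\ell_i<\alpha_i-\beta_i$ and
$$p_1\wedge\bigwedge_i\big(\delta_{\alpha_i}[s_i]\wedge\upsilon_{\beta_i}[s_{i-1}]\big)\ne0 .$$
By (10), $\alpha_i<\beta_{i+1}$ for $i<k$. Summing, and writing $\alpha=\alpha_k$ and $\beta=\beta_1$, we obtain
$$\sum_id_i\ell_i<\alpha-\beta,\qquad\delta_\alpha[b]\ne0,\qquad\upsilon_\beta[a]\ne0 .$$
The dual argument below $p_0$ gives rationals $\alpha',\beta'$ with
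$$\beta'-\alpha'<\sum_iu_i\ell_i,\qquad\upsilon_{\beta'}[b]\ne0,\qquad\delta_{\alpha'}[a]\ne0 .$$

Both $a$ and $b$ have neighborhoods in which no bit is visible. So every stalk at $a$ or $b$ is $0$ or $1$, and the four nonzero stalks above all equal $1$. By (10), $\alpha<\beta'$ and $\alpha'<\beta$. Therefore
$$\sum_id_i\ell_i<\alpha-\beta<\beta'-\alpha'<\sum_iu_i\ell_i,$$
which contradicts (11).

Thus this model of $\mathrm{TTT}+\mathrm{TA}$ does not satisfy $\forall y.\ \pi\,\exists x.\ \dot x=y$. ∎
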